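\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theon}{Theorem}

\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spe}{sp}
\newcommand{\OO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sT}{\mathcal T}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathrm H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ov}{\overline}

\title[Good reduction of Kummer surfaces modulo 2]{Good reduction of Kummer surfaces modulo 2\\ by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

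\begin{abstract}
We give a short proof of the criterion of Lazda and Skorobogatov for good reduction of the Kummer surface of an abelian surface with good, non-supersingular reduction in residue characteristic $2$. The criterion is read off from the number of exceptional curves fixed by each element of the Galois group. We use the Dynkin diagrams of the singularities in place of their equations. The proof yields projective models, and it also covers Kummer surfaces of $2$-coverings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kummer surface $\Kum(B)$ of an abelian surface $B$ is the minimal resolution of $B/\iota$, where $\iota=-1$. Outside characteristic $2$, the quotient has sixteen nodes and $\Kum(B)$ is a K3 surface. In characteristic $2$, the group $B[2]$ has four, two or one geometric points, and $B$ is accordingly called \emph{ordinary}, \emph{almost ordinary} or \emph{supersingular}. The singular points of $B/\iota$ are the images of these points. Katsura \cite[Proposition~3, Theorem~B]{Kat78} proved that they are four rational double points of type ${\rm D}_4$ in the ordinary case and two of type ${\rm D}_8$ in the almost ordinary case, and that in both cases $\Kum(B)$ is a K3 surface. So there are again sixteen exceptional curves.

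Let $K$ be a complete discretely valued field of characteristic $0$, with valuation ring $\OO_K$ and perfect residue field $k$ of characteristic $2$. A \emph{smooth model} of a K3 surface over $K$ is a smooth proper algebraic space over $\OO_K$ with that generic fibre, and the surface has \emph{good reduction} if such a model exists. Let $\sA/\OO_K$ be an abelian scheme of relative dimension $2$ with generic fibre $A$. Since $\sA[2]$ is finite and flat, reduction of points gives an exact sequence of modules over $\Ga=\Gal(\ov K/K)$,
\begin{equation}\label{seq}
0\longrightarrow U\longrightarrow W\overset{\rho}{\longrightarrow} V\longrightarrow 0,
\end{equation}
where $U=\sA[2]^\circ(\ov K)$, $W=A[2](\ov K)$ and $V=\sA[2](\bar k)$. We give a new proof of the following three theorems of Lazda and Skorobogatov \cite[Theorems~1--3 and~6.3]{LS23}.

\begin{theon}\label{main1}
If $\sA_k$ is not supersingular, then $\Kum(A)$ acquires a smooth projective model over the ring of integers of $L=K(A[2])$. The extension $L/K$ has degree at most $|\GL_4(\F_2)|$, and it is unramified when $W$ is.
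\end{theon}

\begin{theon}\label{main2}
If $\sA_k$ is ordinary, then good reduction of\/ $\Kum(A)$ over $K$ is equivalent to the splitting of \eqref{seq} as a sequence of\/ $\Ga$-modules. When it splits, $W$ is unramified and $\Kum(A)$ has a smooth projective model.
\end{theon}

\begin{theon}\label{main3}
If $\sA_k$ is almost ordinary, then good reduction of\/ $\Kum(A)$ over $K$ is equivalent to the triviality of the action of\/ $\Ga$ on $W$. When the action is trivial, $\Kum(A)$ has a smooth projective model.
\end{theon}

The proof in \cite{LS23} determines the Galois action on the exceptional curves of $\Kum(\sA_k)$ by choosing coordinates on the formal group and resolving the quotient chart by chart. It then uses Cartier duality,\footnote{In the ordinary case Cartier duality identifies $U$ with the dual of $\sA^\vee[2](\bar k)$, and a two-dimensional representation over $\F_2$ is self-dual. This is why the first term of \eqref{seq} is written $\sA^\vee[2](\bar k)$ in \cite[Theorem~6.3]{LS23}. We shall not need this description of $U$.} a vanishing theorem in group cohomology, and the canonical reduction of \cite{CLL19}, which is constructed using the flops of \cite{LM18}. Matsumoto \cite[Proposition~3.4]{Mat23} shortened the proof of Theorem~\ref{main1} by blowing up the sixteen nodes one at a time; that argument does not address the criteria in Theorems~\ref{main2} and~\ref{main3}. Zhao \cite{Zha26} has extended the method of \cite{LS23} to quotients by other cyclic groups.

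As in \cite{LS23}, we construct models by blowing up $\sA/\iota$, and we find the obstruction in $\ell$-adic cohomology. But we keep only its trace: if $\Kum(A)$ has good reduction, then every $g\in\Ga$ satisfies
\begin{equation}\label{count}
|W^g|=|S^g|,
\end{equation}
where $S$ is the set of exceptional curves of $\Kum(\sA_{\bar k})$. Two observations then replace the calculations of \cite[Sections~2 and~3]{LS23}.

In the almost ordinary case, every symmetry of the diagram ${\rm D}_8$ fixes at least six vertices, so $|S^g|\geq 12$. A subgroup of $W$ with at least twelve elements is all of $W$. Thus the action on $S$ never has to be determined.

In the ordinary case, once the zero section is blown up, specialisation matches the three non-zero elements of $U$ with the three ends of the diagram ${\rm D}_4$. Hence $S\cong U\times V$, and \eqref{count} says that $W^g\to V^g$ is surjective for all $g$. An elementary fact about permutations of four letters turns this into a splitting, without group cohomology.

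To prove \eqref{count} we identify the special fibre of an arbitrary smooth model by comparing $2$-forms, so no flops are required. For the existence of models we use Matsumoto's sequence of blowups and the two-step blowup of \cite[Theorem~5.8]{LS23}. The three lemmas of Section~\ref{sec:geom} on which these rest are also due to Lazda and Skorobogatov; we prove them in full. Apart from standard facts about surfaces, algebraic spaces and \'etale cohomology, we quote only Katsura's theorem and the results of Artin and Lipman stated in Section~\ref{sec:geom}. The last section treats twisted Kummer surfaces in the same way.

\subsection*{Notation and conventions}
From now on $\sA_k$ is not supersingular. The group $\Ga$ acts on objects over $\bar k$ through $\Gal(\bar k/k)$. For a $\Ga$-set $E$ we write $E^g$ for the set of points fixed by $g$, and $\Q_\ell^E$ for the permutation representation; here $\ell$ is a fixed odd prime. We call $E$ \emph{unramified} if inertia acts trivially on it. Singular points and exceptional curves are always geometric ones, and a \emph{node} is a singularity of type ${\rm A}_1$.

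\section{Geometry of the singular model}\label{sec:geom}

\subsection{Rational double points}\label{sec:rdp}

Let $Y$ be a normal surface over an algebraically closed field whose singularities are rational double points. Write $\mu(Y)$ for the number of exceptional curves of its minimal resolution $\widetilde Y$, so that $Y$ is smooth exactly when $\mu(Y)=0$. Let $Y'$ be the blowup of $Y$ at a singular point $y$. We use the following facts, valid in every characteristic; see \cite[Theorem~4, Corollary~6]{Art66} and \cite[Theorem~4.1, Proposition~8.1]{Lip69}. The point $y$ is a hypersurface singularity of multiplicity $2$. The surface $Y'$ is normal, and $\widetilde Y\to Y$ factors through it. A curve $C\subset\widetilde Y$ above $y$ is contracted in $Y'$ if and only if $C\cdot D=0$, where $D$ is the fundamental cycle of $y$.

In particular, $Y'$ has only rational double points, and its minimal resolution is $\widetilde Y$. Since $D^2\neq0$, we have $\mu(Y')<\mu(Y)$. If $y$ is a node, then $Y'$ is smooth above $y$. If $y$ has type ${\rm D}_4$, with central curve $C_0$, then $D=2C_0+C_1+C_2+C_3$. In this case the singular points of $Y'$ above $y$ are three nodes, the images of $C_1$, $C_2$ and $C_3$.

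\subsection{Blowing up in a family}

By an \emph{RDP family} we mean a flat projective $\OO_K$-scheme $\sT$ whose geometric fibres are integral normal surfaces with only rational double points. The specialisation map $\spe\colon\sT(\ov K)\to\sT(\bar k)$ is $\Ga$-equivariant. It takes singular points to singular points, because the smooth locus of $\sT/\OO_K$ is open.

\begin{lem}[cf.\ {\cite[Proposition~5.1]{LS23}}]\label{blowup}
Let $\sT$ be an RDP family, and let $\Sigma$ be a $\Ga$-stable set of singular points of $\sT_{\ov K}$ on which $\spe$ is injective. The blowup of $\sT$ along the closure of\/ $\Sigma$ is an RDP family, whose geometric fibres are the blowups of $\sT_{\ov K}$ at $\Sigma$ and of $\sT_{\bar k}$ at $\spe(\Sigma)$.
\end{lem}

\begin{proof}
The blowup is projective, and it is flat because the Rees algebra is torsion-free. Its formation commutes with flat base change, so only the special fibre needs attention. Inertia acts trivially on $\spe(\Sigma)$, hence on $\Sigma$. After passing to the completed maximal unramified extension, we may therefore assume that $k=\bar k$ and that the centre is a disjoint union of sections.

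Let $y$ be the closed point of one of these sections. Lift three generators of the maximal ideal of $\OO_{\sT_k,y}$ to elements $x_1,x_2,x_3$ of the ideal of the section. By flatness,
\[
\widehat\OO_{\sT,y}=\OO_K[[x_1,x_2,x_3]]/(f),
\]
where the reduction $\bar f$ has order $2$. The section is $x_1=x_2=x_3=0$, and its generic point is singular on $\sT_K$, so $f$ has no constant or linear term. Thus $f$ also has order $2$ in the $x_i$. On the $i$th chart, the blowup of $\sT$ is therefore defined by $f/x_i^2$, and the blowup of $\sT_k$ by its reduction $\bar f/x_i^2$.
\end{proof}

We call this operation \emph{blowing up $\Sigma$}. It preserves the minimal resolutions of both fibres and lowers $\mu(\sT_{\bar k})$ by at least $|\Sigma|$.

\begin{lem}[cf.\ {\cite[Lemma~5.3]{LS23}}]\label{node}
In an RDP family, two distinct singular points of the generic fibre cannot specialise to the same node.
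\end{lem}

\begin{proof}
Suppose that $P$ and $Q$ both specialise to the node $y$. Enlarge $K$ to make $P$ rational, and blow up $P$. The point $Q$ is still singular, but it now specialises to a point above $y$, where the special fibre is smooth. This is impossible.
\end{proof}

\subsection{The quotient of the abelian scheme}

We need the theorem of Artin \cite{Art75}: if an involution $\iota$ of a power series ring in two variables over $\bar k$ acts freely off the closed point, then for suitable parameters $u,v$ every invariant is a power series in
\begin{equation}\label{inv}
u\,\iota(u),\qquad v\,\iota(v),\qquad u\,\iota(v)+v\,\iota(u).
\end{equation}

\begin{lem}[cf.\ {\cite[Proposition~5.6]{LS23}}]\label{quot}
The scheme $\sY=\sA/\iota$ is an RDP family with fibres $A/\iota$ and $\sA_k/\iota$.
\end{lem}

\begin{proof}
Since $\sA$ is flat and projective, so is $\sY$. Taking invariants commutes with flat base change. This identifies the generic fibre and lets us assume that $k=\bar k$. The map $\sA_k/\iota\to\sY_k$ is an isomorphism where $\iota$ acts freely. Let $R$ be the completed local ring of $\sA$ at a closed fixed point, and let $\varpi$ be a uniformiser of $K$. The map $R^\iota/\varpi R^\iota\to(R/\varpi R)^\iota$ is injective because $R$ is torsion-free. It is surjective because, for any lifts of $u$ and $v$, the formulas \eqref{inv} define invariants in the maximal ideal of $R$. Hence $\sY_k=\sA_k/\iota$, and Katsura's theorem shows that $\sY$ is an RDP family.
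\end{proof}

We identify the sets of singular points of $\sY_{\ov K}$ and $\sY_{\bar k}$ with $W$ and $V$. Specialisation is then the map $\rho$, and $\mu(\sY_{\bar k})=16$.

\section{The Galois action on the exceptional curves}

\subsection{The special fibre}

Let $S_0\subset S$ be the set of exceptional curves of $\Kum(\sA_{\bar k})$ above $0\in V$. Translations by $V$ commute with $\iota$, so they act on $\Kum(\sA_{\bar k})$. Sending $(C,v)$ to the translate of $C$ by $v$ gives an isomorphism of $\Ga$-sets
\begin{equation}\label{prod}
S_0\times V\cong S.
\end{equation}

\begin{prop}\label{curves}
If $\sA_k$ is almost ordinary, then $\Ga$ fixes at least six elements of $S_0$. If $\sA_k$ is ordinary, then $S_0\cong U$ as $\Ga$-sets; in particular, $U$ is unramified.
\end{prop}

\begin{proof}
The group $\Ga$ acts on $S_0$ by automorphisms of the Dynkin diagram. The only non-trivial automorphism of ${\rm D}_8$ exchanges two vertices and fixes the other six.

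In the ordinary case, blow up the point $0\in W$ in $\sY$. The singular points of the new special fibre above $0\in V$ are three nodes, which correspond equivariantly to the three outer curves in $S_0$. The three points of $U\setminus\{0\}$ are still singular, so they specialise to these nodes. By Lemma~\ref{node} this equivariant map is injective, hence bijective. Extend it by sending $0$ to the central curve.
\end{proof}

\subsection{Cohomology}

For a variety $Y$, let $\HH^2(Y)$ denote its geometric \'etale cohomology in degree $2$ with coefficients in $\Q_\ell(1)$. We recall the usual decomposition for Kummer surfaces.

\begin{lem}\label{coh}
As representations of\/ $\Ga$,
\[
\HH^2(\Kum(A))\cong\HH^2(A)\oplus\Q_\ell^W,\qquad
\HH^2(\Kum(\sA_k))\cong\HH^2(\sA_k)\oplus\Q_\ell^S.
\]
\end{lem}

\begin{proof}
Let $B$ be $A$ or $\sA_k$. The involution acts trivially on $\HH^2(B)$, so $\HH^2(B/\iota)=\HH^2(B)$. This space has dimension $6$ and a non-degenerate cup product, which is preserved by pullback to $\Kum(B)$. Its image is orthogonal to the sixteen exceptional curves, whose intersection matrix is non-degenerate. Since $6+16=22$, we have found all of $\HH^2(\Kum(B))$.
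\end{proof}

\subsection{From fixed points to splittings}

\begin{lem}\label{section}
Let $\pi\colon E\to F$ be a map of finite $\Ga$-sets whose fibres have four elements. Suppose that $\pi(E^g)=F^g$ for all $g\in\Ga$. Then $\pi$ has an equivariant section. If moreover $\pi$ is a homomorphism of\/ $\F_2[\Ga]$-modules and $|F|=4$, the section can be chosen to be linear.
\end{lem}

\begin{proof}
For the first claim it suffices to show that the stabiliser of any $v\in F$ fixes a point of $\pi^{-1}(v)$: we then choose such a point for one $v$ in each orbit and transport it by $\Ga$. Let $H$ be the group of permutations of $\pi^{-1}(v)$ induced by the stabiliser. By hypothesis each element of $H$ has a fixed point. If $H$ has no common fixed point, then it is transitive or has two orbits of size two. In the first case the average number of fixed points is one and the identity has four, so some element has none (this is Jordan's theorem). In the second case $H$ is the union of two proper subgroups, the kernels of its actions on the two orbits. Both conclusions are absurd.

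For the second claim, let $s$ be an equivariant section and let $v_1,v_2,v_3$ be the non-zero elements of $F$. The element $c=s(v_1)+s(v_2)+s(v_3)$ is $\Ga$-invariant and lies in $\ker\pi$. So $\sigma(0)=0$ and $\sigma(v_i)=s(v_i)+c$ define another equivariant section. It is linear because $\sigma(v_1)+\sigma(v_2)+\sigma(v_3)=4c=0$.
\end{proof}

\section{Smooth projective models}

We call an RDP family \emph{resolvable} if a sequence of blowups as in Lemma~\ref{blowup} makes both fibres smooth. The resulting scheme is flat with smooth fibres, so it is a smooth projective model of the minimal resolution of the generic fibre.

\begin{prop}\label{models}
The family $\sY$ is resolvable in each of the following cases:
\begin{enumerate}
\item $\Ga$ acts trivially on $W$;
\item $\sA_k$ is ordinary and $\rho$ has an equivariant section $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Blow up the sixteen points of $W$ one after another. The generic fibre becomes smooth. The number $\mu$ of the special fibre starts at $16$ and drops at each step, so it ends at $0$.

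(2) Blow up $\sigma(V)$. The singular points of the special fibre are now twelve nodes. By Lemma~\ref{node}, the twelve points of $W\setminus\sigma(V)$ specialise bijectively to them. Blowing up $W\setminus\sigma(V)$ therefore makes both fibres smooth.
\end{proof}

\section{The criterion}

\subsection{The special fibre of a smooth model}

The next lemma is a form of the theorem of Matsusaka and Mumford \cite{MM64}; compare \cite[Proposition~4.7]{LM18} and \cite[Lemma~6.2]{LS23}. We prove it by the comparison of volume forms familiar from the construction of N\'eron models \cite[Section~4.3]{BLR90}.

\begin{lem}\label{fibre}
Let $\sT$ be an RDP family that becomes resolvable over a finite extension $L/K$. Suppose that the minimal resolutions $X$ of $\sT_K$ and $X_0$ of $\sT_k$ are K3 surfaces. Then every smooth model $\sX$ of $X$ over $\OO_K$ satisfies $\sX_k\cong X_0$ over $k$.
\end{lem}

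\begin{proof}
The fibre $\sX_k$ is smooth and geometrically connected, so it is an irreducible principal divisor. A non-zero regular $2$-form on $X$ can therefore be scaled to a generator $\omega$ of $\Omega^2_{\sX/\OO_K}$. A separated Noetherian algebraic space is a scheme in codimension one \cite[Tag~0ADD]{Stacks}, so the generic point $\xi$ of $\sX_k$ has a local ring $R(\sX)$. This is a discrete valuation ring of the function field $K(X)$. Define $R(\sT)\subset K(X)$ in the same way.

We claim that $R(\sX)=R(\sT)$. We have $R(\sX)=R(\sX_{\OO_L})\cap K(X)$, and likewise for $\sT$, so in proving the claim we may assume that $L=K$. Then $R(\sT)=R(\sX')$ for a second smooth model $\sX'$. Let $\omega'$ generate $\Omega^2_{\sX'/\OO_K}$. On $X$ we have $\omega'=c\omega$ with $c\in K^\times$. By the valuative criterion of properness, the identity of $X$ extends to a morphism $\varphi$ from a neighbourhood of $\xi$ to $\sX'$. The form $\varphi^*\omega'=c\omega$ is regular at $\xi$, so $c\in\OO_K$. Exchanging the two models gives $c^{-1}\in\OO_K$. Thus the Jacobian determinant of $\varphi$ is a unit, and $\varphi$ is \'etale. It follows that $\varphi(\xi)$ is the generic point of $\sX'_k$. Hence the valuation ring $R(\sX)$ dominates $R(\sX')$, and the two are equal.

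Return to the original field $K$. Taking residue fields in the claim shows that $\sX_k$ and $X_0$ are birational over $k$. A smooth proper algebraic space of dimension two over a field is a projective surface \cite[Section~V.4]{Knu71}. Both surfaces have trivial canonical bundle, so a birational map between them is an isomorphism.
\end{proof}

\begin{prop}\label{trace}
If\/ $\Kum(A)$ has good reduction, then $|W^g|=|S_0^g|\cdot|V^g|$ for all $g\in\Ga$.
\end{prop}

\begin{proof}
By Proposition~\ref{models}(1), $\sY$ becomes resolvable over $K(A[2])$. By Lemma~\ref{fibre}, a smooth model of $\Kum(A)$ has special fibre $\Kum(\sA_k)$. Smooth and proper base change, which holds for algebraic spaces (see \cite[Section~2.2]{LM18} for references), gives isomorphisms of $\Ga$-representations
\[
\HH^2(\Kum(A))\cong\HH^2(\Kum(\sA_k)),\qquad \HH^2(A)\cong\HH^2(\sA_k).
\]
Taking the trace of $g$ in Lemma~\ref{coh} yields $|W^g|=|S^g|$. Now apply \eqref{prod}.
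\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Proposition~\ref{models}(1) over $L$. The assertions about $L/K$ hold because $\Gal(L/K)$ acts faithfully on $W\cong\F_2^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If \eqref{seq} splits, Proposition~\ref{models}(2) gives a smooth projective model, and $W\cong U\oplus V$ is unramified by Proposition~\ref{curves}. Conversely, suppose that $\Kum(A)$ has good reduction. For every $g\in\Ga$, Propositions~\ref{trace} and~\ref{curves} give
\[
|U^g|\cdot|\rho(W^g)|=|W^g|=|U^g|\cdot|V^g|.
\]
Hence $\rho(W^g)=V^g$, and \eqref{seq} splits by Lemma~\ref{section}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
If $\Ga$ acts trivially on $W$, Proposition~\ref{models}(1) gives a smooth projective model. Conversely, suppose that $\Kum(A)$ has good reduction, and let $g\in\Ga$. The group $V$ has order $2$, so $V^g=V$. Propositions~\ref{trace} and~\ref{curves} give $|W^g|\geq 6\cdot2=12$. As $|W^g|$ divides $16$, we conclude that $W^g=W$.
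\end{proof}

\section{Twisted Kummer surfaces}

Let $Z$ be a $K$-torsor under $A[2]$. The $2$-covering $A_Z=(A\times_KZ)/A[2]$ inherits the involution $\iota$, and $\Kum(A_Z)$ denotes the minimal resolution of $A_Z/\iota$. Put $E=Z(\ov K)$ and $F=E/U$, and let $\pi\colon E\to F$ be the projection. The same count proves \cite[Theorem~7.4]{LS23}.

\begin{theo}
The surface $\Kum(A_Z)$ has good reduction over the splitting field of $Z$, which is unramified when $E$ is. It has good reduction over $K$ if and only if the following conditions hold:
\begin{enumerate}
\item $F$ is unramified and $\pi$ has an equivariant section;
\item in the almost ordinary case, each $g\in\Ga$ acting trivially on $F$ acts trivially on $U$.
\end{enumerate}
When they hold, it has a smooth projective model.
\end{theo}

\begin{proof}
Over the splitting field of $Z$, both the torsor $Z$ and the module $W$ are trivial, so the first assertion follows from Theorem~\ref{main1}.

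Each side of the equivalence implies that $E$ is unramified. For good reduction this holds because $\Q_\ell^E$ is a summand of $\HH^2(\Kum(A_Z))$, by the proof of Lemma~\ref{coh}. If (1) and (2) hold, then $E\cong U\times F$, and $U$ is unramified by Proposition~\ref{curves} or by (2). We may thus assume that $Z$ is given by a cocycle of a finite unramified Galois extension. Its values act on $\sA$ and $\sY$ by translations. Twisting gives a smooth projective model of $A_Z$ and an RDP family $\sY_Z$ with generic fibre $A_Z/\iota$. Specialisation of the singular points of $\sY_Z$ is the map $\pi$. Translations affect only the second factor in \eqref{prod}, so the exceptional curves over the special fibre form the $\Ga$-set $S_0\times F$.

Suppose that $\Kum(A_Z)$ has good reduction. The proof of Proposition~\ref{trace}, applied to $\sY_Z$, gives
\[
|E^g|=|S_0^g|\cdot|F^g|\qquad\text{for all }g\in\Ga.
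\]
In the ordinary case, each non-empty fibre of $E^g\to F^g$ has $|U^g|=|S_0^g|$ elements. So this map is surjective, and Lemma~\ref{section} gives a section. In the almost ordinary case $|F|=2$. If $g$ fixes a point of $F$, it fixes both, so $|E^g|\geq12$. Then $E^g$ is a torsor under $W^g$, whence $W^g=W$ and $E^g=E$. This proves (2). It also shows that the stabiliser of a point of $F$ fixes the fibre above it pointwise, so $\pi$ has an equivariant section.

Conversely, assume (1) and (2). In the ordinary case, blow up the image of the section and then its complement, as in Proposition~\ref{models}(2). In the almost ordinary case, the stabiliser of a point of $F$ acts trivially on $E\cong U\times F$, so $\pi$ is injective on each $\Ga$-orbit. We may therefore blow up the orbits one after another. This lowers $\mu$ of the special fibre by at least $|E|=16$, and so makes both fibres smooth.
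\end{proof}

\end{document}
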